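\documentclass[a4paper,11pt]{scrartcl}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\theoremstyle{definition}
\newtheorem{step}{Step}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ep}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\hes}{\mathcal H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{The quartic law for quasi-localized modes in an elastic network with random oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider anharmonic oscillators in independent Gaussian random potentials, weakly coupled to the strain of a $d$-dimensional elastic network. The network carries acoustic phonons and induces an interaction of order $r^{-d}$, which changes sign and is not summable.

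At the ground state, and uniformly in the volume, we prove that the fraction of oscillators with renormalized frequency below $\omega$ is of exact order $\omega^5$. This is the integrated form of the $\omega^4$ law for glasses. For $d\ge3$ the same two-sided bound holds for the quasi-localized excitations of the full Hessian, phonons included. We also show that the linear response decays algebraically and that the spin glass susceptibility is finite.

\medskip\noindent
MSC 2020: 82B44, 82D30, 60G60, 47B80

\noindent
Keywords: soft potential model, quasi-localized modes, dipolar interaction, Kac--Rice formula, multiscale analysis
\end{abstract}

\section{Introduction}

At low frequencies a glass has two kinds of vibrations. Besides sound waves there are \emph{quasi-localized modes}, which consist of a small core and an algebraic elastic tail. Simulations find that their density of states is proportional to $\omega^4$, independently of the dimension \cite{LDB,MSI,KBL}; see \cite{LB} for a review. The standard picture, due to Gurevich, Parshin and Schober \cite{GPS}, is a family of anharmonic oscillators embedded in an elastic medium, which interact through its dipolar fields. The problem is to derive the quartic law for such a system in finite dimension.

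The law has been obtained
\begin{enumerate}
\item for independent oscillators in the soft potential model \cite{BGGS}, and for global minima of random potentials by Gurarie and Chalker \cite{GC};
\item for oscillators with $r^{-3}$ interaction, phenomenologically and numerically \cite{GPS,DHLP};
\item in mean-field versions of that model, which go back to \cite{KH}, by scaling arguments, replicas and numerics \cite{RUZLB,BLRUZ,PLD}.
\end{enumerate}
Hessians at global minima of high-dimensional Gaussian landscapes are studied in \cite{FLD} and, rigorously, in \cite{XZ}. We know of no proof of the quartic law for oscillators coupled through a finite-dimensional elastic medium.

The one-variable argument of \cite{GC} is short. At a global minimum with curvature $\kappa$, the cubic Taylor coefficient has to be $O(\sqrt\kappa)$. Together with a Jacobian factor $\kappa$, this gives the density $\kappa^{3/2}$, that is, $\omega^4$ for $\omega=\sqrt\kappa$. To use the argument in a solid, one has to know that the effective potential of one oscillator, with all others relaxed, has a fourth order expansion with constants independent of the volume. Here the decay $r^{-d}$ is critical in two ways. Resonances between oscillators add up logarithmically \cite{Lev}, so the fractional moment expansion of \cite{AM} diverges. The same is true for jumps of distant double wells \cite{BSE}, each of which puts a kink into the effective potential.

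Our proof has three parts.
\begin{enumerate}
\item[(1)] A Kac--Rice formula gives the law of the Hessian at the ground state. Its determinant factor makes moments of the inverse Hessian of order $p>1$ finite.
\item[(2)] For $p>1$ the elastic kernel is bounded on $\ell^p$. We run the decoupling argument of Aizenman and Molchanov \cite{AM} with this bound in place of the triangle inequality, and absorb the error as in Meyers' estimate \cite{Mey}. This controls the linear response.
\item[(3)] The nonlinear response is treated scale by scale. For a displacement of size $t$ we split the kernel at the length $t^{-4/d}$. The near part is handled by (2), and the far part by the statistical tilt symmetry \cite{SVBO}.
\end{enumerate}

The result (Theorem \ref{thm:main}) is that for weak coupling the local stiffness $\kappa_e$ of an oscillator satisfies
\[
c\,\omega^5\le\PP(\sqrt{\kappa_e}\le\omega)\le C\omega^5,\qquad 0<\omega\le1,
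\]
in every dimension $d\ge2$ and every volume. Theorem \ref{thm:modes} gives the same bounds for the normal modes. There we count the oscillators which have a fixed fraction of their spectral weight below $\omega$, so that hybridization with phonons does not affect the count. We do not prove an upper bound of order $\omega^5$ for modes without a core; see Remark \ref{rem:limits}.

Section \ref{sec:model} defines the model and Section \ref{sec:kernel} collects bounds on the elastic kernel. Part (1) is contained in Sections \ref{sec:law} and \ref{sec:wegner}, part (2) in Section \ref{sec:response}, and part (3) in Sections \ref{sec:stab} and \ref{sec:msa}. The main theorems are in Section \ref{sec:main}, followed by examples and comments. The appendix checks the exponents.

\medskip
\textbf{Notation.} Constants $c,C$ depend only on the network and on fixed exponents, and never on the volume, the coupling $\ep$ or a scale $\ell$. Random variables are called \emph{tame} if each of their moments is bounded by such a constant.

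\smallskip
\begin{tabular}{lll}
$E$, $\nabla$, $\Gamma$ & bonds, strain, elastic kernel & section \ref{sub:net}\\
$W_f$, $\Phi$, $K$, $G$ & potentials, energy, Hessian, inverse & section \ref{sub:gs}\\
$\kappa_e$, $\chi_e$, $\psi$ & stiffness, susceptibility, response & definition \ref{def:stiff}\\
$\Gamma_\ell$, $w_\ell$ & far part of the kernel, weight & section \ref{sec:kernel}\\
$N_f$ & size of $W_f$ & lemma \ref{lem:tame}\\
$m_f$, $M(g)$ & stability margins & sections \ref{sec:wegner}, \ref{sec:stab}
\end{tabular}

\section{The model}\label{sec:model}

\subsection{Elastic networks}\label{sub:net}

Let $d\ge2$, $\nu\ge1$ and $T_L=(\Z/L\Z)^d$. Fix a finite set $\mathcal B\subset\Z^d\times\R^\nu$. The set of bonds is $E=T_L\times\mathcal B$. A displacement $u:T_L\to\R^\nu$ produces the strain
\[
(\nabla u)_e=n\cdot\big(u(x+v)-u(x)\big),\qquad e=(x,v,n)\in E .
\]
We write $\la e-f\ra$ for one plus the distance between the base points of two bonds.

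\begin{ass}
For all $k\in[-\pi,\pi]^d$ and $z\in\R^\nu$,
\begin{equation}\label{rigid}\tag{net:rigid}
\sum_{(v,n)\in\mathcal B}|\exp(ik\cdot v)-1|^2\,(n\cdot z)^2\ge c|k|^2|z|^2 .
\end{equation}
\end{ass}

We remove the translations by requiring $\sum_xu(x)=0$. Then $\Delta=\nabla^*\nabla$ is invertible, and its eigenvectors are the phonons. The \emph{elastic kernel} $\Gamma=\nabla\Delta^{-1}\nabla^*$ is the orthogonal projection of $\ell^2(E)$ onto the range of $\nabla$.

\subsection{The random potential}

Each bond carries an oscillator $q_f\in\R$. Let $(V_f)_{f\in E}$ be independent centred Gaussian processes on $\R$ with covariance $\exp(-(s-t)^2/2)$. For $0<\ep\le1$ the energy is
\[
\mathcal E(u,q)=\frac12\sum_f\big((\nabla u)_f-\ep q_f\big)^2+\sum_f\Big(\frac12q_f^2+V_f(q_f)\Big).
\]
The one-site potential $q^2/2+V_f(q)$ has several wells with positive probability, so $\mathcal E$ is far from convex for every $\ep$.

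Each potential has the form $V(t)=\exp(-t^2/2)\sum_{k\ge0}\xi_kt^k/\sqrt{k!}$ with independent standard Gaussians $\xi_k$. Put
\[
\gamma=\sqrt2\,\xi_2-\xi_0,\qquad\beta=\xi_3/\sqrt6,\qquad\zeta=-(2\xi_0+\sqrt2\,\xi_2)/3 .
\]
These are independent, $\gamma=V''(0)$, and
\begin{equation}\label{eq:coord}
V(t)-V(0)=\gamma\phi_2(t)+\beta\phi_3(t)+\zeta\phi_4(t)+V^\circ(t).
\end{equation}
Here $V^\circ$ depends only on $\xi_1,\xi_4,\xi_5,\dots$, and
\[
\phi_2=\tfrac13\big(1-(1-t^2)\mathrm e^{-t^2/2}\big),\quad
\phi_3=t^3\mathrm e^{-t^2/2},\quad
\phi_4=1-\big(1+\tfrac{t^2}2\big)\mathrm e^{-t^2/2}.
\]
We will use that $\phi_2=t^2/2+O(t^4)$, $\phi_3=t^3+O(t^5)$, and
\begin{equation}\label{eq:phi}
\phi_2\asymp\min(t^2,1),\quad\phi_4\asymp\min(t^4,1),\quad|\phi_3|\le C\phi_2,\quad\phi_3^2\le C\phi_2\phi_4 .
\end{equation}

\subsection{The ground state}\label{sub:gs}

Minimizing over $u$ leaves
\[
F(q)=\tfrac12\la q,Aq\ra+\sum_fV_f(q_f),\qquad A=1+\ep^2(1-\Gamma).
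\]
By Lemma \ref{lem:tilt} below, $F$ almost surely has a unique global minimizer $q^*$, which is non-degenerate. Let $W_f=V_f(q_f^*+\cdot\,)$. From now on $\gamma_f,\beta_f,\zeta_f$ denote the coordinates \eqref{eq:coord} of $W_f$. The energy above the ground state and its Hessian are
\begin{align*}
\Phi(x)&=F(q^*+x)-F(q^*)=\tfrac12\la x,Ax\ra+\sum_f\big(W_f(x_f)-W_f(0)-W_f'(0)x_f\big),\\
K&=D+\ep^2(1-\Gamma),\qquad D=\operatorname{diag}(1+\gamma_f).
\end{align*}
Both are functions of $W$ alone. We write $\Phi_W$ and $K_W$ when this matters, and put $G=K^{-1}$.

\begin{defn}\label{def:stiff}
The \emph{susceptibility} of the oscillator $e$ is $\chi_e=G(e,e)$. Its \emph{local stiffness} is
\[
\kappa_e=1/\chi_e=\min\{\la x,Kx\ra: x_e=1\},
\]
and $\sqrt{\kappa_e}$ is its \emph{renormalized frequency}. The minimum is attained at the \emph{response} $\psi=\kappa_eG\delta_e$.
\end{defn}

Responses to local forces are the usual numerical probe of quasi-localized modes, with various normalizations; see \cite{RBL}. Note that $\psi$ depends only on $(\gamma_f)_{f\ne e}$. The bond $e$ is arbitrary and will be kept fixed.

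With unit masses, the squared vibration frequencies are the eigenvalues of the Hessian of $\mathcal E$,
\[
\hes=\begin{pmatrix}\Delta&-\ep\nabla^*\\-\ep\nabla&\ep^2+D\end{pmatrix}.
\]
The Schur complement of $\Delta$ in $\hes$ is $K$. So $G$ is the oscillator block of $\hes^{-1}$.

\section{The elastic kernel}\label{sec:kernel}

Throughout, $p=7/4$ and $\theta=11/10$. Let $\vartheta:\R^d\to[0,1]$ be smooth, even, equal to one near $0$ and supported in the unit ball. For $\ell\ge1$ let $\Gamma_\ell$ be the Fourier multiplier with symbol $\vartheta(\ell k)\widehat\Gamma(k)$, and let $\Gamma_\infty=0$. Then $0\le\Gamma_\ell\le\Gamma$. We use the weights
\[
w_\ell(f)=\la f-e\ra^{2d/3}\big(1+\la f-e\ra/\ell\big)^d
\]
and the norms $\|x\|_{p,w}^p=\sum_fw(f)|x_f|^p$.

\begin{lem}\label{lem:kernel}
Uniformly in $L$ and $\ell\in[1,\infty]$ the following holds.
\begin{enumerate}
\item $\Gamma$ is bounded on $\ell^r(E)$ for each $1<r<\infty$.
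\item $\|(\Gamma-\Gamma_\ell)x\|_{p,w_\ell}\le C\|x\|_{p,w_\ell}$.
\item $\|\Gamma_\ell\delta_f\|_2^2\le C\ell^{-d}$ and $\la x,\Gamma_\ell x\ra\le C\ell^{-9d/11}\|x\|_\theta^2$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{rigid}, the symbol satisfies $|\partial^\alpha\widehat\Gamma(k)|\le C_\alpha|k|^{-|\alpha|}$ for $k\ne0$, and $\widehat\Gamma(0)=0$. Let $T=\Gamma-\Gamma_\ell$. A dyadic decomposition in $k$ and Poisson summation give, for every $n$,
\[
|T(f,f')|\le C_n\la f-f'\ra^{-d}\big(1+\la f-f'\ra/\ell\big)^{-n}.
\]
They also bound the first differences of the kernel by $C\la f-f'\ra^{-d-1}$.

We use the weighted Calder\'on--Zygmund theorem \cite[Chapters I and V]{Ste}. An $\ell^2$-bounded operator with these kernel bounds is bounded on $\ell^r(w)$ for each Muckenhoupt weight $w\in A_r$, and so is the Hardy--Littlewood maximal operator. The norms depend only on $r$, these bounds, the $A_r$ constant and the doubling constant of the torus. The weight $\la f-e\ra^\alpha$ is in $A_r$ for $0\le\alpha<d(r-1)$. This proves 1., and it proves 2. for the weight $w_\infty$, since $2d/3<d(p-1)$.

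For finite $\ell$ put $h(f)=(1+\la f-e\ra/\ell)^{d/p}$. The kernel of $hTh^{-1}-T$ is bounded by
\[
C\ell^{-1}\la f-f'\ra^{1-d}\big(1+\la f-f'\ra/\ell\big)^{-2}.
\]
This function is radially decreasing and has bounded sum. The operator is therefore dominated by the maximal operator, and 2. follows.

At most $C(L/\ell)^d$ nonzero momenta satisfy $|k|\le1/\ell$. Hence $|\Gamma_\ell(f,f')|\le C\ell^{-d}$. Now 3. follows from $\Gamma_\ell^2\le\Gamma_\ell\le1$ and Riesz--Thorin interpolation, as $2/\theta-1=9/11$.
\end{proof}

\section{The distribution of the ground state}\label{sec:law}

For a smooth function $V$ let
\[
N(V)=1+\sup_{t\in\R}\,(1+|t|)^{-1/2}\sum_{k=0}^4|V^{(k)}(t)|.
\]
Gaussian concentration on unit intervals and a union bound show that $N(V_f)$ is tame. In particular, $F-\la g,\cdot\ra$ attains its minimum for every $g\in\R^E$.

\begin{lem}[Tilt symmetry]\label{lem:tilt}
For each $g$, the function $F-\la g,\cdot\ra$ almost surely has a unique minimizer $q(g)$, which is non-degenerate. With $h=A^{-1}g$,
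\begin{equation}\label{eq:tilt}
q(g)=h+q^*\big(V(h+\cdot\,)\big).
\end{equation}
In particular, $V(q(g)+\cdot\,)$ has the law of $W$.
\end{lem}

\begin{proof}
Up to an additive constant, the substitution $q=h+q'$ turns $F(q)-\la g,q\ra$ into the function $F(q')$ for the potentials $V(h+\cdot\,)$. These have the law of $V$. So \eqref{eq:tilt} holds, and the probability of a unique non-degenerate minimizer does not depend on $g$.

For fixed $V$ the minimum value is concave in $g$. It is differentiable for almost every $g$, and at such points the minimizer is unique. By Sard's theorem almost every $g$ is a regular value of $F'$. Fubini's theorem shows that the probability is one.
\end{proof}

The next statement is a formula of Kac--Rice type, compare \cite{AW}. In our case it follows directly from the tilt symmetry.

\begin{prop}\label{prop:KR}
For every measurable $\Psi\ge0$,
\[
\EE\,\Psi(W)=\frac1{\det A}\,\EE\big[\Psi(V)\,\det K_V\,\ind\{\Phi_V\ge0\}\big].
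\]
\end{prop}

\begin{proof}
A point $q$ minimizes $F-\la F'(q),\cdot\ra$ if and only if $\Phi_{V(q+\cdot)}\ge0$. Let $\varrho$ be a probability density on $\R^E$. The area formula for the map $F'(q)=Aq+V'(q)$ gives
\begin{multline*}
\int\varrho(g)\,\Psi\big(V(q(g)+\cdot\,)\big)\,dg\\
=\int\varrho\big(Aq+V'(q)\big)\,\Psi\big(V(q+\cdot\,)\big)\det K_{V(q+\cdot)}\,\ind\{\Phi_{V(q+\cdot)}\ge0\}\,dq .
\end{multline*}
The left side has expectation $\EE\,\Psi(W)$ by Lemma \ref{lem:tilt}. On the right, stationarity lets us replace $V(q+\cdot\,)$ by $V$ under the expectation. Finally, $\int\varrho(Aq+V'(0))\,dq=1/\det A$.
\end{proof}

\begin{lem}\label{lem:tame}
The variables $q_f^*$ and $N_f:=N(W_f)$ are tame.
\end{lem}

\begin{proof}
We have $q^*=-A^{-1}V'(q^*)$ and $A^{-1}=(1+\ep^2\Gamma)/(1+\ep^2)$. For $r>1$, Lemma \ref{lem:kernel} gives
\[
\sum_f|q_f^*|^r\le C\sum_fN(V_f)^r(1+|q_f^*|)^{r/2}\le\frac12\sum_f|q_f^*|^r+C\sum_fN(V_f)^{2r}.
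\]
Translation invariance yields $\EE|q_f^*|^r\le C$. Moreover $N_f\le N(V_f)(1+|q_f^*|)^{1/2}$.
\end{proof}

We note that $|\gamma_f|+|\beta_f|+|\zeta_f|\le CN_f$. For all $t\in\R$ we have $|W_f''(t)-W_f''(0)|\le CN_f|t|$, and the remainder of the cubic Taylor polynomial of $W_f$ is at most $CN_ft^4$. Thus for all $x\in\R^E$ and $t\in\R$,
\begin{equation}\label{eq:taylor}
\big|\Phi(tx)-\tfrac12\la x,Kx\ra t^2-\tau(x)t^3\big|\le CQ(x)t^4,
\end{equation}
where
\[
\tau(x)=\tfrac16\sum_fW_f'''(0)x_f^3,\qquad Q(x)=\sum_fN_fx_f^4 .
\]

\section{Wegner estimate and decoupling}\label{sec:wegner}

By Schur's formula, $\kappa_f=\gamma_f-a_f$, where $a_f$ depends only on the other $\gamma$'s. Moreover, $\det K$ is $\kappa_f$ times a factor which does not involve $W_f$. Proposition \ref{prop:KR} therefore shows the following. Given all other coordinates of $W$, any subfamily of $(\gamma_f,\beta_f,\zeta_f)$ has a density proportional to
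\begin{equation}\label{eq:cond}
(\gamma_f-a_f)\times(\text{Gaussian density})\times\ind\{\Phi\ge0\}.
\end{equation}
Changing these coordinates adds the corresponding multiples of $\phi_2(x_f)$, $\phi_3(x_f)$ and $\phi_4(x_f)$ to $\Phi(x)$.

Put $R(\gamma,\beta)=1+(\gamma^2/3+6\beta^2)^{1/2}$. The variable $R_e=R(\gamma_e,\beta_e)$ is tame.

\begin{lem}[Wegner estimate]\label{lem:wegner}
Condition on all coordinates of $W$ except $(\gamma_e,\beta_e)$. There is a number $R_*\le R_e$, determined by the conditioning, such that the conditional density is at most
\[
C\,(\gamma-a_e)\,R_*^5\,R(\gamma,\beta)^{-2}\,\ind\{\Phi\ge0\}.
\]
In particular, $\PP(\kappa_e\le s)\le Cs^2$ and $\EE\chi_e^p\le C$.
\end{lem}

\begin{proof}
The set $\mathcal C$ of pairs $(\gamma,\beta)$ with $\Phi\ge0$ is closed and lies in $\{\gamma\ge a_e\}$. By \eqref{eq:phi} it is stable under adding vectors $(s,t)$ with $s\ge C|t|$. Let $R_*$ be the minimum of $R$ on $\mathcal C$.

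The Gaussian density is proportional to $\exp(-(R-1)^2/2)$. Integrate \eqref{eq:cond} over the minimizing point plus the triangle $\{C|t|\le s\le1/R_*\}$. This shows that the normalization is at least $cR_*^{-3}\exp(-(R_*-1)^2/2)$. For $R\ge R_*$ we have
\[
R^2\exp(-(R-1)^2/2)\le CR_*^2\exp(-(R_*-1)^2/2),
\]
and the bound on the density follows. Since $\int R^{-2}\,d\beta\le C$, we get $\PP(\kappa_e\le s)\le Cs^2\,\EE R_e^5$.
\end{proof}

Now condition on everything except $\gamma_f$. As $\phi_2\ge0$, the condition $\Phi\ge0$ reads $\gamma_f\ge b_f$, with a threshold $b_f\ge a_f$. We call $m_f=\gamma_f-b_f$ the \emph{margin} of $f$. By definition,
\begin{equation}\label{eq:margin}
\Phi(x)\ge m_f\,\phi_2(x_f)\qquad\text{for all }x .
\end{equation}
For $\ell\in[1,\infty]$ let $K_\ell=K+\ep^2\Gamma_\ell$ and $G_\ell=K_\ell^{-1}$. Since $0<G_\ell\le G$,
\begin{equation}\label{eq:CS}
|G_\ell(f,f')|\le(\chi_f\chi_{f'})^{1/2}.
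\end{equation}

\begin{lem}[Decoupling]\label{lem:dec}
Let $g$ be deterministic and $x=G_\ell\,g$. For every $f$ and $0<s<1$,
\[
\EE|x_f|^p\le C\,\EE|(1+\gamma_f)x_f|^p,\qquad
\EE\Big(\frac{|x_f|}{m_f(1+|\gamma_f|)}\Big)^s\le C_s\,\EE|x_f|^s .
\]
\end{lem}

\begin{proof}
Condition on everything except $\gamma=\gamma_f$, and write $a=a_f$, $b=b_f$. By Schur's formula $x_f=y/(\gamma-a')$, where $y$ and $a'$ do not depend on $\gamma$. We have $a'\le a$ because $K_\ell\ge K$. For $r>0$ consider the measure
\[
\rho_r(d\gamma)=(\gamma-a)(\gamma-a')^{-r}\mathrm e^{-\gamma^2/6}\,\ind\{\gamma\ge b\}\,d\gamma .
\]

The first claim is $\rho_p(\R)\le C\int|1+\gamma|^p\,d\rho_p$. Outside $[-2,0]$ we have $|1+\gamma|\ge1$. So it suffices to show $\rho_p([-2,0])\le C\rho_p([1,2])$, and we may assume $b<0$. Let $\max(b,-2)<\gamma\le0$ and $1\le\gamma'\le2$. Then
\[
\frac{\gamma'-a'}{\gamma-a'}\le\frac{\gamma'-a}{\gamma-a}\le1+\frac4{\gamma-b}.
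\]
Hence the density of $\rho_p$ at $\gamma$ is at most $C(1+4/(\gamma-b))^{p-1}$ times its density at $\gamma'$. As $p<2$, the integral of this factor over $\gamma$ is bounded uniformly in $b$.

For the second claim, put $h=1/(1+|b|)$. For $\gamma\ge b+h$ we have $(\gamma-b)(1+|\gamma|)\ge1/2$. On $[b,b+2h]$, the Gaussian factor and $1+|\gamma|$ vary by bounded ratios, while $(\gamma-a)(\gamma-a')^{-s}$ increases. Therefore
\[
\int_b^{b+h}\big((\gamma-b)(1+|\gamma|)\big)^{-s}\,d\rho_s\le C_s\,\rho_s([b+h,b+2h]).\qedhere
\]
\end{proof}

\section{Decay of the linear response}\label{sec:response}

\begin{thm}\label{thm:response}
There is $\ep_0>0$ such that, for $\ep\le\ep_0$, all $\ell\in[1,\infty]$ and all deterministic $g$,
\[
\EE\|G_\ell\,g\|_{p,w_\ell}^p\le C\|g\|_{p,w_\ell}^p,\qquad\EE\|Gg\|_p^p\le C\|g\|_p^p .
\]
\end{thm}

\begin{proof}
Let $x=G_\ell\,g$ and let $\|\cdot\|$ be the norm in question; in the second case take $\ell=\infty$. By \eqref{eq:CS} and Lemma \ref{lem:wegner}, $\EE\|x\|^p$ is finite. The equation $K_\ell\,x=g$ reads
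\[
Dx=g-\ep^2x+\ep^2(\Gamma-\Gamma_\ell)x .
\]
Lemmas \ref{lem:dec} and \ref{lem:kernel} give
\[
\EE\|x\|^p\le C\,\EE\|Dx\|^p\le C\|g\|^p+C\ep^{2p}\,\EE\|x\|^p .
\]
For small $\ep$ the last term can be absorbed.
\end{proof}

From now on $\ep\le\ep_0$. Put
\[
r_\ell(f)=\big(\EE|G_\ell(f,e)|^p\big)^{1/p},\qquad\psi^\ell=G_\ell\delta_e/G_\ell(e,e),
\]
so that $\psi^\infty=\psi$. Since $1/G_\ell(e,e)\le K_\ell(e,e)\le CN_e$, we have
\begin{equation}\label{eq:psi}
|\psi^\ell_f|\le CN_e|G_\ell(f,e)|,\qquad|\psi_f|\le(\kappa_e\chi_f)^{1/2}\le C(N_e\chi_f)^{1/2}.
\end{equation}
The theorem gives $\sum_fw_\ell(f)r_\ell(f)^p\le C$. By H\"older's inequality (see the appendix),
\begin{equation}\label{eq:sums}
\sum_fr_\ell(f)^\sigma\le C_\sigma\quad\text{for }\sigma>\tfrac{21}{20},\qquad
\sum_fr_\ell(f)^{9/10}\le C\ell^{d/7}.
\end{equation}

\begin{cor}\label{cor:moments}
We have $\EE\|\psi\|_\theta^\theta\le C$ and $\EE\big[R_e^5\,Q(\psi)^{1/2}\big]\le C$.
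\end{cor}

\begin{proof}
The first bound follows from \eqref{eq:psi} and \eqref{eq:sums}, since $21/20<\theta<p$. For the second, \eqref{eq:psi} gives
\[
Q(\psi)^{1/2}\le\sum_fN_f\psi_f^2\le C\sum_fN_fN_e^2\,|G(f,e)|^{5/4}\chi_f^{3/8}.
\]
Here $(5/4+3/8)/p<1$. After multiplication by $R_e^5$, H\"older's inequality bounds the expectation of each term by $Cr_\infty(f)^{5/4}$, which is summable.
\end{proof}

\section{Stability of the ground state}\label{sec:stab}

The Hessian says nothing about jumps to other wells. To control them we use
\[
M(g)=\sup_{x\ne0}\frac{\la g,x\ra^2}{\Phi(x)},\qquad M_f=M(\delta_f).
\]
Small $x$ show that $M_f\ge2\chi_f$.

\begin{prop}\label{prop:stab}
\begin{enumerate}
\item For deterministic $g$ and $T>0$ we have $\PP(M(g)>T)\le C\|g\|_2^2/T$.
\item There are tame variables $Z_f$ with $M_f\le Z_f(1+1/m_f)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $y(\lambda)=\la g,q(\lambda g)\ra$. For every $x$,
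\[
F(q^*+x)-\lambda\la g,q^*+x\ra\ge F(q(\lambda g))-\lambda y(\lambda)\ge F(q^*)-\lambda y(\lambda).
\]
This means
\begin{equation}\label{eq:convex}
\lambda\la g,x\ra\le\Phi(x)+\lambda\big(y(\lambda)-y(0)\big).
\end{equation}
Let $Y$ be the supremum of $(y(\lambda)-y(0))/\lambda$ over rational $\lambda\ne0$. Optimizing \eqref{eq:convex} in $\lambda$ gives $M(g)\le4Y$.

The function $y$ is nondecreasing. By \eqref{eq:tilt} it has stationary increments, with mean slope $\la g,A^{-1}g\ra\le\|g\|_2^2$. Apply the weak type Hardy--Littlewood inequality to the measure $dy$ on a long interval and take expectations. This gives the maximal inequality $\PP(Y>T)\le C\|g\|_2^2/T$, and 1. follows.

For 2. take $g=\delta_f$. By \eqref{eq:tilt}, $y(n)=nA^{-1}(f,f)+y_n$, where $y_n$ has the law of $q_f^*$. For $r>1$ we have $\EE\sup_{n\ne0}|y_n/n|^r\le\sum_{n\ne0}|n|^{-r}\,\EE|q_f^*|^r$. Hence
\[
Y'=1+\sup_{n\in\Z\setminus\{0\}}|y(n)-y(0)|/|n|
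\]
is tame. From \eqref{eq:convex} we get $|x_f|\le\Phi(x)/n+nY'$ for all integers $n\ge1$. The choice $n=\lceil(1+\Phi(x))^{1/2}\rceil$ gives $x_f^2\le9Y'^2(1+\Phi(x))$.

If $\Phi(x)\ge1$, this is at most $18Y'^2\Phi(x)$. If $\Phi(x)\le1$, then $x_f^2\le18Y'^2$. In that case \eqref{eq:phi} and \eqref{eq:margin} give
\[
x_f^2\le CY'^2\phi_2(x_f)\le CY'^2\,\Phi(x)/m_f .\qedhere
\]
\end{proof}

\section{Multiscale analysis}\label{sec:msa}

The \emph{effective potential} of the oscillator $e$ is
\[
U(t)=\inf\{\Phi(x):x_e=t\}.
\]
Write $\tau=\tau(\psi)$. The trial vector $t\psi$ and \eqref{eq:taylor} give
\begin{equation}\label{eq:upper}
0\le U(t)\le\tfrac12\kappa_et^2+\tau t^3+CQ(\psi)t^4 .
\end{equation}
This section proves the matching lower bound.

\begin{thm}\label{thm:expansion}
There are constants $B$ and $t_0>0$ such that, with probability at least $1/2$,
\[
U(t)\ge\tfrac12\kappa_et^2+\tau t^3-Bt^4\qquad\text{for all }|t|\le t_0
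\]
and $N_e+|\tau|+\|\psi\|_\theta\le B$.
\end{thm}

To displacements with $2^{-j-1}<|t|\le2^{-j}$ we assign the length $\ell_j=2^{4j/d}$. For a scale $\ell$ define
\begin{align*}
S_1(\ell)&=\sum_fN_fM_f|\psi^\ell_f|,\\
S_2(\ell)&=\sum_fN_f(1+M_f)^{1/2}|\psi^\ell_f|^2,\\
S_3(\ell)&=\sum_fM(\Gamma_\ell\delta_f)^{1/2}|\psi^\ell_f| .
\end{align*}
The proof has four steps. The first is deterministic, the next two estimate these sums, and the last joins the scales. We repeatedly use $(\sum c_f)^s\le\sum c_f^s$ for $s\le1$. We also use that, by Proposition \ref{prop:stab}, $M(g)/\|g\|_2^2$ has bounded moments of every order less than one.

\begin{step}\label{step1}
There is a constant $C_1$ such that, for all $t$ and all $z$ with $z_e=0$,
\[
\Phi(t\psi^\ell+z)\ge\Phi(t\psi^\ell)+\big(1-C_1|t|S_1(\ell)\big)\Phi(z)-\big(|t|S_3(\ell)+C_1t^2S_2(\ell)\big)\Phi(z)^{1/2}.
\]
\end{step}

\begin{proof}
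With $y=t\psi^\ell$ we have the identity
\[
\Phi(y+z)-\Phi(y)-\Phi(z)=\la Ky,z\ra+\sum_f\int_0^{y_f}\!\!\int_0^{z_f}\big(W_f''(s+s')-W_f''(0)\big)\,ds'\,ds .
\]
The double integral is bounded by $CN_f(|y_f|z_f^2+y_f^2|z_f|)$. Inserting $z_f^2\le M_f\Phi(z)$ gives the terms with $S_1$ and $S_2$.

The vector $K_\ell\,y$ is a multiple of $\delta_e$, so it is orthogonal to $z$. Hence
\[
|\la Ky,z\ra|=\ep^2|\la\Gamma_\ell\,y,z\ra|\le\sum_f|y_f|\,|\la\Gamma_\ell\delta_f,z\ra|\le|t|S_3(\ell)\Phi(z)^{1/2}.\qedhere
\]
\end{proof}

\begin{step}\label{step2}
There is a constant $j_0$ such that, with probability at least $9/10$,
\[
S_1(\ell_j)\le2^j/(2C_1)\quad\text{and}\quad S_3(\ell_j)\le2^{-j}\qquad\text{for all }j\ge j_0 .
\]
\end{step}

\begin{proof}
Let $s=9/10$. By \eqref{eq:psi} and Proposition \ref{prop:stab}, the term $f$ of $S_1(\ell)$ is at most a tame variable times
\[
|G_\ell(f,e)|\Big(1+\frac1{m_f(1+|\gamma_f|)}\Big).
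\]
Apply H\"older's inequality, and then Lemma \ref{lem:dec} with exponent $19/20$. This bounds the moment of order $s$ of the term by $Cr_\ell(f)^s$.

For $S_3(\ell)$ we use $\|\Gamma_\ell\delta_f\|_2\le C\ell^{-d/2}$. Since $s(1/p+1/2)<1$, the moment of order $s$ of the term $f$ is at most $C\ell^{-ds/2}r_\ell(f)^s$.

With \eqref{eq:sums} and $\ell_j^d=2^{4j}$ we obtain
\[
\EE S_1(\ell_j)^s\le C2^{4j/7},\qquad\EE S_3(\ell_j)^s\le C2^{4j/7-9j/5}.
\]
By Markov's inequality, each of the two bounds fails at scale $j$ with probability at most $C2^{4j/7-9j/10}$. This is summable in $j$.
\end{proof}

\begin{step}\label{step3}
There is a constant $B_0$ such that, with probability at least $9/10$, the numbers $N_e$, $\|\psi\|_\theta$, $S_2(\infty)$ and $S_2(\ell_j)$, $j\ge0$, are all at most $B_0$.
\end{step}

\begin{proof}
Let
\[
X(\ell)=\sum_fN_f(1+M_f)^{21/40}|\psi^\ell_f|^{39/20}.
\]
By \eqref{eq:psi} and H\"older's inequality, the moment of order $11/20$ of the term $f$ is at most $Cr_\ell(f)^{429/400}$. So \eqref{eq:sums} gives
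\begin{equation}\label{eq:X}
\EE X(\ell)^{11/20}\le C\qquad\text{for all }\ell\in[1,\infty].
\end{equation}
Since $|\psi_f|^{39/20}\le X(\infty)$, we have $S_2(\infty)\le X(\infty)^{40/39}$.

Next we compare $\psi^\ell$ with $\psi$. Their difference vanishes at $e$, while $K\psi=\kappa_e\delta_e$. Moreover $\psi^\ell$ minimizes $\la x,K_\ell\,x\ra$ under the constraint $x_e=1$. Hence
\[
\la\psi^\ell-\psi,K(\psi^\ell-\psi)\ra=\la\psi^\ell,K\psi^\ell\ra-\kappa_e\le\la\psi,K_\ell\psi\ra-\kappa_e=\ep^2\la\psi,\Gamma_\ell\psi\ra .
\]
For $\ell=\ell_j$ the right side is at most $C2^{-3j}\|\psi\|_\theta^2$, by Lemma \ref{lem:kernel}. As $x_f^2\le\chi_f\la x,Kx\ra$ for all $x$, it follows that
\[
|\psi^{\ell_j}_f-\psi_f|^2\le C2^{-3j}M_f\|\psi\|_\theta^2 .
\]
In $|\psi^{\ell_j}_f-\psi_f|^2$, we use this bound for a factor with exponent $1/20$, and the triangle inequality for the remaining factor. The result is
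\[
S_2(\ell_j)\le2S_2(\infty)+C\big(2^{-3j}\|\psi\|_\theta^2\big)^{1/40}\big(X(\ell_j)+X(\infty)\big).
\]
By \eqref{eq:X}, the probability that $X(\ell_j)>T2^{3j/40}$ for some $j\ge0$ is at most $CT^{-11/20}$. Together with Lemma \ref{lem:tame} and Corollary \ref{cor:moments}, this proves the claim.
\end{proof}

\begin{step}
The assertions of Theorem \ref{thm:expansion} hold, with $t_0=2^{-j_0}$, on the intersection of the events of Steps \ref{step2} and \ref{step3}.
\end{step}

\begin{proof}
On this event $Q(\psi^\ell)\le S_2(\ell)^2\le B_0^2$ for $\ell=\ell_j$ and $\ell=\infty$. Also $|\tau|\le CB_0^{3/2}$.

Let $j\ge j_0$ and $2^{-j-1}<|t|\le2^{-j}$. Every $x$ with $x_e=t$ has the form $t\psi^{\ell_j}+z$ with $z_e=0$. Step \ref{step1} gives
\[
\Phi(x)\ge\Phi(t\psi^{\ell_j})+\tfrac12\Phi(z)-(2+C_1B_0)\,t^2\,\Phi(z)^{1/2}\ge\Phi(t\psi^{\ell_j})-Ct^4 .
\]
Put $\tau_j=\tau(\psi^{\ell_j})$. Since $\la\psi^{\ell_j},K\psi^{\ell_j}\ra\ge\kappa_e$, estimate \eqref{eq:taylor} yields
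\[
U(t)\ge\tfrac12\kappa_et^2+\tau_jt^3-Ct^4 .
\]
Compare this with \eqref{eq:upper} at $t=2^{-j}$ and at $t=-2^{-j}$. We find $|\tau_j-\tau|\le C2^{-j}\le2C|t|$. So $\tau_j$ may be replaced by $\tau$, and the constants do not depend on $j$. This proves Theorem \ref{thm:expansion}.
\end{proof}

\section{The quartic law}\label{sec:main}

\begin{thm}\label{thm:main}
Let $d\ge2$ and let the network satisfy \eqref{rigid}. There are $\ep_0,c,C>0$ such that, for all $L$, all $0<\ep\le\ep_0$, all $e\in E$ and all $0<\omega\le1$,
\[
c\,\omega^5\le\PP\big(\sqrt{\kappa_e}\le\omega\big)\le C\omega^5 .
\]
\end{thm}

\begin{proof}
Write $s=\omega^2$.

\emph{Upper bound.} The polynomial in \eqref{eq:upper} is nonnegative for all $t$. Therefore
\[
\tau^2\le C\kappa_eQ(\psi).
\]
Condition as in Lemma \ref{lem:wegner}. The vector $\psi$ is then fixed, and $\tau=\beta+\tau'$ with a fixed $\tau'$. Let $Q'\ge1$ be the value of $Q(\psi)$ at $\gamma=\beta=0$. Then $|Q(\psi)-Q'|\le CR(\gamma,\beta)$.

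On $\{\kappa_e\le s,\ \Phi\ge0\}$ we thus have
\[
0\le\gamma-a_e\le s,\qquad(\beta+\tau')^2\le Cs(Q'+R).
\]
For fixed $\gamma$, the admissible $\beta$ with $2^k\le R<2^{k+1}$ form a set of length at most $C(s(Q'+2^k))^{1/2}$. By Lemma \ref{lem:wegner}, the conditional probability of $\{\kappa_e\le s\}$ is at most
\[
Cs^2R_*^5\sum_{k\ge0}4^{-k}\big(s(Q'+2^k)\big)^{1/2}\le Cs^{5/2}R_*^5\,Q'^{1/2}.
\]
Almost surely $R_*\le R_e$ and $Q'\le Q(\psi)+CR_e$. Corollary \ref{cor:moments} now gives $\PP(\kappa_e\le s)\le Cs^{5/2}$.

\emph{Lower bound.} Condition on all coordinates of $W$ except $(\gamma_e,\beta_e,\zeta_e)$. With probability at least $1/2$, the conditioning is such that some triple $(\gamma_1,\beta_1,\zeta_1)$ satisfies $\Phi\ge0$ and the assertions of Theorem \ref{thm:expansion}. Fix such a conditioning and such a triple, with corresponding $U_1,\kappa_1,\tau_1$.

The triple, $\kappa_1$, $\tau_1$ and $a_e=\gamma_1-\kappa_1$ are bounded by constants. There is a constant $B_1$ with
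\[
U_1-\kappa_1\phi_2-\tau_1\phi_3\ge-B_1\phi_4\qquad\text{on }\R .
\]
For $|t|\le t_0$ this follows from the theorem. For $|t|>t_0$ it follows from $U_1\ge0$ and \eqref{eq:phi}.

Now consider the triples
\[
(\gamma_1-\kappa_1+k,\ \beta_1-\tau_1+b,\ \zeta_1+z),\qquad0<k\le s,\quad|b|\le c\sqrt k,\quad1\le z-B_1\le2 .
\]
Each has $\kappa_e=k$. Its effective potential is
\[
U_1+(k-\kappa_1)\phi_2+(b-\tau_1)\phi_3+z\phi_4\ \ge\ k\phi_2+b\phi_3+\phi_4 ,
\]
which is nonnegative for small $c$ by \eqref{eq:phi}. So all these triples satisfy $\Phi\ge0$.

They lie in a bounded set. The normalization in \eqref{eq:cond} is at most $C(1+|a_e|)\le C$. Hence their conditional density is at least $ck$, and their conditional probability is at least $c\int_0^sk^{3/2}\,dk$. As $\psi$ does not depend on the triple, we have shown
\begin{equation}\label{eq:lower}
\PP\big(\kappa_e\le s,\ \|\psi\|_\theta\le B\big)\ge cs^{5/2},\qquad0<s\le1.\qedhere
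\end{equation}
\end{proof}

We turn to the normal modes. Let $H$ be either $K$ or $\hes$, with eigenvalues $\omega_i^2$ and orthonormal eigenvectors $\Psi_i$. The spectral weight of the oscillator $e$ below the frequency $\omega$ is
\[
\mu_e(\omega)=\sum_{i:\ \omega_i\le\omega}|\Psi_i(e)|^2 .
\]
If $\mu_e(\omega)\ge\eta$, then $e$ is the core of an excitation with frequency at most $\omega$. This excitation may be a single mode or a resonance spread over many phonons.

\begin{thm}\label{thm:modes}
Let $H=K$ and $d\ge2$, or let $H=\hes$ and $d\ge3$. In the setting of Theorem \ref{thm:main} there is $\eta_0>0$ such that, for $0<\eta\le\eta_0$ and $0<\omega\le1$,
\[
c\,\omega^5\le\PP\big(\mu_e(\omega)\ge\eta\big)\le C\eta^{-5/2}\omega^5 .
\]
In particular, the expected number of modes with $\omega_i\le\omega$ is at least $cL^d\omega^5$. The expected number of those among them with $\max_f|\Psi_i(f)|^2\ge\eta$ is at most $C\eta^{-7/2}L^d\omega^5$.
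\end{thm}

\begin{proof}
In both cases $\chi_e=\sum_i|\Psi_i(e)|^2/\omega_i^2$. Thus $\mu_e(\omega)\ge\eta$ implies $\kappa_e\le\omega^2/\eta$, which gives the upper bound.

For the lower bound let $\Psi=\psi$ if $H=K$, and $\Psi=(\ep\Delta^{-1}\nabla^*\psi,\psi)$ if $H=\hes$. Then $H\Psi=\kappa_e\delta_e$ and $\Psi(e)=1$. For $d\ge3$, the H\"older and Hausdorff--Young inequalities give
\[
\|\Delta^{-1}\nabla^*\psi\|_2^2\le CL^{-d}\sum_{k\ne0}\frac{|\widehat\psi(k)|^2}{|k|^2}\le C\Big(L^{-d}\sum_{k\ne0}|k|^{-22/9}\Big)^{9/11}\|\psi\|_\theta^2\le C\|\psi\|_\theta^2 .
\]
So $\|\Psi\|_2\le C\|\psi\|_\theta$ in both cases.

Let $P$ be the spectral projection of $H$ onto $[0,\omega^2]$. If $\kappa_e\le\omega^2/2$, then
\[
\la\delta_e,(1-P)\Psi\ra=\kappa_e\la\delta_e,(1-P)H^{-1}\delta_e\ra\le\tfrac12 .
\]
Hence $1/2\le\la P\delta_e,\Psi\ra\le\mu_e(\omega)^{1/2}\|\Psi\|_2$. The lower bound follows from \eqref{eq:lower}.

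Finally, $\sum_f\mu_f(\omega)$ is at most the number of modes with $\omega_i\le\omega$. For each $f$, at most $1/\eta$ modes satisfy $|\Psi_i(f)|^2\ge\eta$, and if one of them has $\omega_i\le\omega$, then $\mu_f(\omega)\ge\eta$. Summing over $f$ gives the last two claims.
\end{proof}

Although its spectrum reaches down to zero, the solid is not marginally stable.

\begin{cor}\label{cor:stable}
In the setting of Theorem \ref{thm:main} the following holds.
\begin{enumerate}
\item The spin glass susceptibility is finite: $\EE\sum_fG(e,f)^2\le C$.
\item The elastic moduli are bounded below: for every plane wave force $h(x)=z\cos(k\cdot x)$ on the network, with $k\ne0$,
\[
\la h,\Delta^{-1}h\ra\le\EE\la h,\hes^{-1}h\ra\le(1+C\ep^2)\la h,\Delta^{-1}h\ra .
\]
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{thm:main} and \eqref{eq:CS}, $G(e,f)$ has bounded moments of order $12/5$. Interpolation with the moment of order $p$ gives $\EE\,G(e,f)^2\le Cr_\infty(f)^{14/13}$. This is summable by \eqref{eq:sums}.

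For 2. put $g=\nabla\Delta^{-1}h$. Then $\|g\|_2^2=\la h,\Delta^{-1}h\ra$ and
\[
\la h,\hes^{-1}h\ra=\la h,\Delta^{-1}h\ra+\ep^2\la g,Gg\ra .
\]
Theorem \ref{thm:response} gives $\EE\la g,Gg\ra\le C\|g\|_p\|g\|_{p'}$, where $p'$ is the conjugate exponent. As $g$ contains only the momenta $\pm k$, we have $\|g\|_\infty\le CL^{-d/2}\|g\|_2$. Hence $\|g\|_p\|g\|_{p'}\le C\|g\|_2^2$.
\end{proof}

\section{Explanations and examples}

\begin{exa}
Let $\mathrm e_1,\dots,\mathrm e_d$ be the unit vectors. For scalar elasticity take $\nu=1$ and $\mathcal B=\{(\mathrm e_i,1)\}$. Then $\Delta$ is the lattice Laplacian and $\Gamma$ is the dipolar kernel.
\end{exa}

\begin{exa}
Take $\nu=d$ and central force springs $(v,v)$, where $v$ runs through the vectors $\mathrm e_i$ and $\mathrm e_i\pm\mathrm e_j$, $i<j$. For $k\ne0$, the left side of \eqref{rigid} vanishes only at $z=0$. Its leading term at small $k$ vanishes only if $k\otimes z+z\otimes k=0$. So \eqref{rigid} holds. For $d=3$ this is a solid with longitudinal and transverse sound, and $1-\Gamma$ is a lattice Eshelby kernel.
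\end{exa}

\begin{rem}
The lowest phonon frequency is of order $1/L$. Theorem \ref{thm:modes} holds on both sides of this frequency, with the same constants. Below it is the regime in which the law was observed in \cite{LDB}. The model differs in its details from that of \cite{GPS}, where the oscillators are quartic and the $r^{-3}$ couplings are prescribed with random amplitudes. Here the couplings are produced by the network itself.
\end{rem}

\begin{rem}\label{rem:limits}
The results have the following limits.
\begin{enumerate}
\item For the number of \emph{all} eigenvalues of $K$ below $\omega^2$, Theorem \ref{thm:modes} and Corollary \ref{cor:stable} only show that the expectation lies between $cL^d\omega^5$ and $CL^d\omega^4$. The sharp upper bound is proved for modes with a core. We have not excluded a larger population of soft modes which are spread over many oscillators.
\item We need small $\ep$. This is used only in Theorem \ref{thm:response}.
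\item The statements concern the global minimum. They do not cover the local minima reached by a quench.
\end{enumerate}
\end{rem}

\appendix
\section{Exponents}

We collect the numerical relations used above. Recall that $1/p=4/7$.

\begin{enumerate}
\item For $0<\sigma<p$, H\"older's inequality and Theorem \ref{thm:response} give
\[
\sum_fr_\ell(f)^\sigma\le C\Big(\sum_fw_\ell(f)^{-\sigma/(p-\sigma)}\Big)^{1-\sigma/p}.
\]
The sum on the right is bounded if $\frac23\cdot\frac\sigma{p-\sigma}>1$, that is, if $\sigma>\frac{21}{20}$. The case $\sigma\ge p$ follows because $r_\ell\le C$.

\item For $\sigma=\frac9{10}$ we have $\frac\sigma{p-\sigma}=\frac{18}{17}$. The sum on the right is then at most $C\ell^{5d/17}$, and $1-\frac\sigma p=\frac{17}{35}$. This gives the bound $C\ell^{d/7}$ in \eqref{eq:sums}.

\item Corollary \ref{cor:moments} uses $(\frac54+\frac38)\cdot\frac47=\frac{13}{14}<1$ and $\frac54>\frac{21}{20}$.

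\item Step \ref{step2} uses $\frac9{10}(\frac47+\frac12)=\frac{27}{28}<1$ and $\frac47<\frac9{10}$.

\item Step \ref{step3} uses $\frac{11}{20}(\frac{39}{20}\cdot\frac47+\frac{21}{40})<0.91$ and $\frac{11}{20}\cdot\frac{39}{20}=\frac{429}{400}>\frac{21}{20}$. It also uses $\ell_j^{-9d/11}=2^{-36j/11}\le2^{-3j}$.

\item Corollary \ref{cor:stable} uses $\frac{14}{13}\cdot\frac47+\frac{12}{13}\cdot\frac5{12}=1$ and $\frac{14}{13}>\frac{21}{20}$.
\end{enumerate}
The H\"older conditions in 3.--5. are strict. This leaves room for tame factors, and for the fact that $M(g)$ is controlled only in moments of order less than one.

\end{document}
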